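# Sharp finite-girth corrections for random greedy independent sets and matchings

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be an $r$-regular graph, $r\ge3$, with $n$ vertices and girth at least $g$. Put
$$b=r-1,\qquad h=\lfloor (g-1)/2\rfloor,\qquad T(t)=1+(b-1)t,\qquad y(t)=T(t)^{-1/(b-1)} .$$
On $[0,1]$ we have $y'=-y^b$, $y^{b-1}=1/T$ and $1/2\le y\le1$.

Give the vertices (or edges) independent uniform arrival times $\tau\in[0,1]$. Scanning them in order of arrival gives the greedy independent set $\mathcal I$ (or matching $\mathcal M$). This is also the greedy algorithm for i.i.d. nonnegative weights $W$ with a continuous law $F$: take $W=\omega(\tau)$, where $\omega(t)=F^{-1}(1-t)$. The *finite-girth corrections* are
$$\mathcal E_I(r,g)=\sup_{G,F}\frac1{\mathbb EW}\left|\frac{\mathbb EW[\mathcal I]}n-\int_0^1\omega\, y^r\right|,\qquad 
\mathcal E_M(r,g)=\sup_{G,F}\frac1{\mathbb EW}\left|\frac{\mathbb EW[\mathcal M]}n-\frac r2\int_0^1\omega\, y^{2b}\right|.$$
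Without weights the first integral is $f(r)=\frac12(1-b^{-2/(b-1)})\sim(\log r)/r$.

### Known results

The main theorems of Gamarnik and Goldberg [GG] state that, with $d=\lfloor (g-2)/2\rfloor$,
$$\mathcal E_I\le \frac{rb^d}{(d+1)!},\qquad \mathcal E_M\le \frac{rb^d}{d!}.\tag{1}$$
For fixed $r$ these bounds are $g^{-(1/2+o(1))g}$. They are trivial until $g$ is about $2er$.

The unweighted limits go back to Pippenger [P]; see also [LW]. Nie and Verstraëte [NV] extended the bound for independent sets to hypergraphs, with the same type of error. Krivelevich, Mészáros, Michaeli and Shikhelman [KMMS] treated general local limits, without a rate. I know of no earlier improvement of (1).

There are three related results for large degree.

- Shearer's argument [S] gives the lower bound $\mathbb E|\mathcal I|/n\ge(1-o(1))(\log r)/r$ in triangle-free graphs.
- Bennett and Bohman [BB] show that, when $r\gg\log^5n$, with high probability $\mathcal M$ misses a fraction $O(r^{-1/2}\log^{5/2}n)$ of the vertices.
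- In 2026, Keevash [K] found the asymptotic leave of greedy matching in hypergraphs of uniformity at least 3. He assumes polynomial size, a stability condition, and few cycles up to a large constant length. The triangle-removal case is also in [O].

### New results

Let $(p,q,\eta)$ be any row of the following table.

| $p(t)$ | tree value $q(t)$ | $\eta$ |
|---|---|---|
| $p_v(t)=\Pr(v\in\mathcal I\mid\tau_v=t)$ | $y^r$ | $b^{1-h}$ |
| $p_e(t)=\Pr(e\in\mathcal M\mid\tau_e=t)$ | $y^{2b}$ | $b^{-h}$ |
| $p^*_v(t)=\Pr(v\text{ is unmatched at time }t)$ | $y^r$ | $b^{-h}$ |

Throughout, $K$ denotes an absolute constant, which may change from line to line.

**Theorem 1.** For all $r\ge3$ and $g\ge3$, if $\eta T(t)^2\le1$, then
$$\left|\frac{p(t)}{q(t)}-1\right|\le K\eta\,T(t)^2 .$$

**Theorem 2.** Let $g\ge4$ and $\Lambda=\frac{b\log b}{b-1}$. For all $t$,
$$|p(t)-q(t)|\le\varepsilon(r,g):=18\,b^{5-h}\sum_{k\ge g-4}\frac{(2\Lambda)^k}{k!}.$$

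**Corollary 3.** For all $r\ge3$ and $g\ge5$,
$$\mathcal E_I\le\min\{Kb^{2-h},\ \varepsilon\},\qquad \mathcal E_M\le\min\{Kb^{1-h},\ r\varepsilon/2\}.$$
Moreover, the following hold for every vertex $v$.

1. $\Pr(v\in\mathcal I)$ is $(\log r+O(1))/r$ if $g\ge7$, and $O(r^{-1/2})$ if $g\ge5$.
2. The probability that $v$ stays unmatched is $(1+O(1/r))\,b^{-r/(r-2)}$ if $g\ge7$, is $O(1/r)$ if $g\ge5$, and is $O(r^{-1/2})$ in every regular graph.

*Proof.* Integrate Theorems 1 and 2 against $\omega$, using $y^r\le1/T$ and $y^{2b}\le1/T^2$. The bound $\mathcal E_I\le Kb^{2-h}$ is trivial for $h=2$. For the two $O(r^{-1/2})$ bounds, apply Theorem 1 up to $T=\sqrt b$ and use that $p$ is nonincreasing. The other claims in item 2 are Theorem 1 at $t=1$. ∎

So at any fixed girth $g\ge7$ the correction *tends to zero* with the degree, whereas the bounds (1) diverge. The gain is also visible for small parameters. For $r=10$, the bound (1) on $\mathcal E_I$ is about $0.05$ at girth 50, while $\varepsilon(10,20)<3\cdot10^{-5}$.

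For independent sets these results are optimal in three senses.

**Theorem 4.** In (a) and (b), let $b\to\infty$ through prime powers.

(a) *Girth 7 is the exact threshold.* Incidence graphs of projective planes of order $b$ have girth 6 and $\mathbb E|\mathcal I|/n=\Theta(r^{-1/2})$.

(b) *The power $b^{2-h}$ is attained.* Incidence graphs of generalized hexagons of order $(b,b)$ have girth 12 and $\mathbb E|\mathcal I|/n=f(r)+(\frac1{24}+o(1))b^{-3}$.

(c) *The rate in the girth is optimal.* For fixed $r$ and $g\to\infty$, $\mathcal E_I(r,g)=g^{-(1+o(1))g}$.

I do not claim that $b^{2-h}$ is attained at every girth, or that the matching bounds are optimal.

**Methods.** Theorem 2 uses the backward queries of [NO, YYI], coupled to an independent tree until the first collision, as in [K, O].

Theorem 1 is the main result and needs a different method. We expand the error one neighbour at a time, in the spirit of Weitz's recursion [W]. The expansion involves probabilities of events at many vertices of $G$, and we control all of these at once by a maximum principle (Proposition 7).

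**Counting walks.** All walks below are non-backtracking. Since $2h<g$, a walk of length at most $h$ is determined by its ends. This gives:

**(W)** From a given vertex there are at most $\frac32b^{\ell-h}$ walks of length $\ell\ge h$ whose last vertex is a prescribed function of the first $\ell-h$ steps.

## 2. Proof of Theorem 2

Work in the universal covering tree of $G$. For $p_v$ and $p_v^*$, root it at a lift of $v$. For $p_e$, use as roots both ends of a lift of $e$, each with $b$ children.

Label the roots $t$. Label every other vertex by the arrival time of its image (independent sets), or of the image of the edge to its parent (matchings). Call a vertex *good* if it has no good child with a smaller label.

By induction on the labels, a vertex is good exactly when its image is selected (independent sets), or is unmatched just before the time given by its label (matchings). So $p(t)$ is the probability that all roots are good.

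In the *ideal model*, the non-root labels are independent and uniform. Decreasing paths from a vertex almost surely have bounded length, so goodness is still defined. Let $1-\tilde y(s)$ be the probability that a given non-root vertex is good with label below $s$. Then $\tilde y(s)=1-\int_0^s\tilde y^{\,b}$, so $\tilde y=y$. Thus all roots are good with probability $q(t)$.

To *query* a vertex, read the labels of its children. Then query the children with smaller labels, in increasing order, until a good one is found. Start by reading and querying the roots. The real and ideal explorations can be coupled until two read vertices have the same image. We bound the probability of this event in the ideal model.

Two vertices with the same image are joined by a path of length $\ell\ge g$. Let $o$ be a vertex of least depth on this path, and let $j$ be its depth. It splits the path into arms of lengths $k_1\ge k_2\ge0$, with $k_1>h$. There are at most $2b^j$ choices for $o$. As in (W), there are then at most $\frac32b^{\ell-h}$ choices for arms of given lengths.

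Put $k_2'=\max(k_2-2,0)$ and $k_1'=\ell-4-k_2'$. Mark the $j$ non-root vertices on the way down to $o$, and the vertices in positions $2,\dots,k_i'+1$ of arm $i$. If both ends of the path are read, all marked vertices are queried.

A queried vertex with label $s$ has a parent with a larger label, and none of its siblings is good with label below $s$. The second condition has probability at most $y(s)^{b-1}$. For different marked vertices, these conditions concern disjoint subtrees that contain no marked vertex. Since $\int_0^1y^{b-1}=\Lambda/b$, both ends are read with probability at most
$$\frac{(\Lambda/b)^{j+\ell-4}}{j!\,k_1'!\,k_2'!}.$$
Each pair $(k_1',k_2')$ comes from at most three pairs $(k_1,k_2)$. Summing gives $9e^\Lambda b^{4-h}\sum_{k\ge g-4}(2\Lambda)^k/k!$. Finally, $e^\Lambda\le2b$. ∎

## 3. Configurations and two recursions

A *configuration* $C$ consists of a set $S$ of deleted vertices, a time $t_v\in[0,1]$ for each $v\in S$, and a set of *tests*. A test is a directed edge $vw$ with tail $v\in S$. A vertex of $S$ is *active* if it is the tail of a test.

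- **Independent sets.** Each test $vw$ also carries a *cutoff* in $[t_v,1]$. Let $c(w)$ be the least cutoff of a test with head $w$, or 1 if there is none. Run greedy on $G-S$, skipping every $w$ with $\tau_w>c(w)$. The test $vw$ fails if $w$ is selected and $\tau_w\le t_v$.
- **Matchings.** Run greedy on $G-S$. The test $vw$ fails if $w\notin S$, $\tau_{vw}\le t_v$, and $w$ is unmatched at time $\tau_{vw}$.

Put
$$P(C)=\Pr(\text{no test fails}),\qquad Q(C)=\prod_{\text{tests }vw}y(t_v),\qquad R(C)=P(C)/Q(C).$$
Lowering the times $t_v$, with the cutoffs fixed, cannot decrease $P$.

Each ratio $p(t)/q(t)$ equals $R(C)$ for a *root configuration*, in which all times are $t$ and all cutoffs are 1. For $p_v$ and $p_v^*$, take $S=\{v\}$ and test all $r$ edges at $v$. For $p_e$, delete both ends of $e$ and test the $2b$ adjacent edges.

Fix an order on $V(G)$. Let $v\in S$, let $w$ be a neighbour of $v$, and put $t=t_v$. Let $t^*\le1$ be an upper bound for the times in $C$. If $vw$ is not a test of $C$, add it with any permitted cutoff and define
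$$\Delta(C;vw)=P(C+vw)-y(t)P(C).$$
If $w\in S$, then $\Delta=(1-y(t))P(C)$.

Suppose now that $w\notin S$. We use the following notation.

- $w^1<\dots<w^b$ are the neighbours of $w$ other than $v$.
- $Z$ is the set of tails of the tests of $C$ with head $w$.
- $C^i_s$ is obtained from $C$ by deleting $w$, giving it time $s$, and adding the tests $ww^1,\dots,ww^i$ with cutoff 1.
- $C_s=C_s^b$ and $P_0=P(C_s^0)$.
- An *extension at time $s$* is $C_s$ with at most one of the new tests omitted, and with any permitted cutoffs on the new tests.

Telescoping gives
$$P(C_s)-y(s)^bP_0=\sum_{i=1}^b y(s)^{b-i}\Delta(C_s^{i-1};ww^i).\tag{2}$$
Let $\theta(t,u)=1$ for independent sets, and $\theta(t,u)=\min(t,u)+1-y(t)$ for matchings.

**Lemma 5.** There are functions $H(C;vw,u)\ge0$ of $u\le t^*$, zero when $w\in S$, such that for $w\notin S$,
$$\begin{aligned}|\Delta(C;vw)|\le{}&\int_0^t\sum_iy(s)^{b-i}|\Delta(C_s^{i-1};ww^i)|\,ds+\sum_{z\in Z}\int_0^t\theta(t_z,s)P(C_s)\,ds\\&+\int_0^{t^*}\theta(t,u)H(C;vw,u)\,du,\end{aligned}\tag{3}$$
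$$H(C;vw,u)\le\sum_i\int_u^{t^*}H(D_i;ww^i,u')\,du'+\sum_{z\in Z}\mathbf 1\{u\le t_z\}P(C_u).\tag{4}$$
Here the $D_i$ are extensions of $C$ at time $u$. Also $H(C;vw,u)\le2r\max P(C')$, where $C'$ ranges over the results of one or two successive extensions at time $u$.

*Proof for independent sets.* Let
$$J(u)=J(C;vw,u)=\Pr(\text{no test of $C$ fails}\mid\tau_w=u)-P_0,$$
with $J=0$ if $w\in S$. Then $J(u)=0$ for $u>\min(c(w),t^*)$, and $P(C)=P_0+\int J$.

Let $u\le c(w)$. Let $D_i$ be $C_u$ with the cutoffs of $ww^1,\dots,ww^{i-1}$ lowered to $u$. If a neighbour of $w$ is selected before time $u$, the arrival of $w$ at time $u$ changes nothing. Otherwise $w$ is selected. This gives every $w^i$ the cutoff $u$, and makes the test $zw$ fail if $u\le t_z$. Hence
$$J(u)=\mathbf 1\{u>t_z\ \text{for all } z\in Z\}\,P(D_{b+1})-P(D_1).$$
Lowering the cutoffs one at a time, we get
$$J(u)=\begin{cases}-P(C_u)&\text{if }u\le t_z\text{ for some }z\in Z,\\[2pt]-\sum_i\int_u^{t^*}J(D_i;ww^i,u')\,du'&\text{otherwise.}\end{cases}\tag{5}$$
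So $H=|J|$ satisfies (4) and the last assertion.

Let $c$ be the cutoff of the new test $vw$. Conditioning on $\tau_w$ gives
$$P(C+vw)=P_0-\int_0^t\mathbf 1\{s\le c(w)\}P(C_s)\,ds+\int_t^cJ.$$
Since $y(t)=1-\int_0^ty^b$, it follows that
$$\begin{aligned}\Delta={}&-\int_0^t\big(P(C_s)-y(s)^bP_0\big)ds+\int_0^t\mathbf 1\{s>c(w)\}P(C_s)\,ds\\&+\int_0^{t^*}\big(\mathbf 1\{t<u\le c\}-y(t)\big)J(u)\,du.\end{aligned}\tag{6}$$
The middle term vanishes if $Z$ is empty. Now (2) gives (3).

*Proof for matchings.* Let $\sigma$ be the time at which $w$ is matched in $G-S$, with $\sigma=\infty$ if it never is. Put $\pi(s)=\prod_{z\in Z}(1-\min(s,t_z))$ and
$$\Gamma(s)=\Gamma(C;vw,s)=\Pr(\text{no test of $C$ fails},\ \sigma>s)-\pi(s)P(C_s),$$
with $\Gamma=0$ if $w\in S$.

Let $E'$ be the event that all tests of $C$ with head other than $w$ pass in the run on $G-S$. Let $E''$ be the same event for the run on $G-S-w$. These runs agree until time $\sigma$, so $P(C_s)=\Pr(E'',\sigma>s)$. The tests with head $w$ use independent edges, and pass with conditional probability $\pi(\sigma)$. Therefore
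$$\Gamma(s)=\mathbb E\big[(\mathbf 1_{E'}-\mathbf 1_{E''})\pi(\sigma);\ \sigma>s\big]-\mathbb E\big[\mathbf 1_{E''}(\pi(s)-\pi(\sigma));\ \sigma>s\big].$$
The second expectation lies between 0 and $\sum_{z\in Z}\int_s^{t^*}\mathbf 1\{u\le t_z\}P(C_u)\,du$.

Only $\sigma\le t^*$ contributes to the first expectation. Let $D_i$ be $C_u$ without the test $ww^i$. For $w^i\notin S$, condition on $\tau_{ww^i}=u$, and let $B$ be the event that $w$ is matched to $w^i$.

The event $B\cap E''$ says that no test of $D_i$ fails and that $w^i$ is unmatched in $G-S-w$ at time $u$. So its probability is the first term of $\Gamma(D_i;ww^i,u)$.

On $B$, the rest of the run on $G-S$ is the run on $G-S-w-w^i$, and tests with head $w^i$ can fail only before time $u$. So $\Pr(B\cap E')$ is the term subtracted in $\Gamma(D_i;ww^i,u)$.

The first expectation therefore equals $-\sum_i\int_s^{t^*}\pi(u)\Gamma(D_i;ww^i,u)\,du$. Define
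$$H(C;vw,u)=\sum_i|\Gamma(D_i;ww^i,u)|+\sum_{z\in Z}\mathbf 1\{u\le t_z\}P(C_u).$$
We have shown that $|\Gamma(s)|\le\int_s^{t^*}H$. Applied to each $D_i$, this gives (4). The last assertion follows from the definitions of $H$ and $\Gamma$.

Finally, $P(C)=P_0+\Gamma(0)$, and conditioning on $\tau_{vw}$ gives $P(C+vw)=P(C)-\int_0^t(\pi(s)P(C_s)+\Gamma(s))\,ds$. Hence
$$\Delta=-\int_0^t\big(P(C_s)-y(s)^bP_0\big)ds+\int_0^t(1-\pi(s))P(C_s)\,ds+(1-y(t))\Gamma(0)-\int_0^t\Gamma .$$
Together with (2) and $1-\pi(s)\le\sum_{z\in Z}\min(s,t_z)$, this gives (3). ∎

## 4. Summing the expansion

In this section $\eta\le1/b$ and $b$ is large. We use the *log-time* $x=\log T(t)\in[0,\log b]$, so that
$$y=e^{-x/(b-1)},\qquad y^{b-1}\,dt=\frac{dx}{b-1}.$$
Call $C$ *admissible* if $\eta e^{2x_v}\le1$ for all $v\in S$. Define its *mass* $m(C)$ by
$$\mu(x)=\sqrt\eta\,e^x+\frac{e^{x/10}}{\sqrt b},\qquad m(C)=\sum_{v\text{ active}}\mu(x_v)+\sum_{v\in S\text{ inactive}}\frac{\mu(0)}2 .$$
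Note that $\mu'\ge\mu/10$. Put $\delta_b=b^8e^{-b^{1/5}}$.

**Lemma 6.** For each $\gamma\ge1$ there is a constant $K_\gamma$ such that the following holds for every $\kappa\ge1$ and all $b\ge b_0(\kappa)$.

Suppose that $R(C')\le Me^{\kappa m(C')^2}$ for all admissible $C'$. Let $C$ be admissible with mass $m$. Let $v$ be an active vertex whose log-time $X$ is largest among active vertices, and assume that $\kappa m\mu(X)\le\gamma$. Let $C^-$ be $C$ without the tests with tail $v$. Then
$$|R(C)-R(C^-)|\le K_\gamma Me^{\kappa m^2}\cdot m\mu(X).$$
If $|S|\le2$ and no walk of length less than $h$ that starts with a test $vw$ ends in $S$, then the factor $m\mu(X)$ can be replaced by $\eta e^{2X}+\delta_b$.

It is essential that $K_\gamma$ does not depend on $\kappa$.

*Proof.* The times of inactive vertices affect neither $R$ nor $m$, so set them to 0 in $C$. Take $t^*=t_v$.

**Step 1: the expansion.** Add the tests at $v$ to $C^-$ one at a time, in order. Each changes $R$ by at most $2|\Delta|/Q$. Apply (3) and (4) repeatedly, always dividing by the value of $Q$ at the current configuration. Stop when $k_0=\lceil b^{1/5}\rceil$ new vertices have been deleted. Each new vertex contributes a factor at most $y(s)^{b-1}ds=dx/(b-1)$.

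A term *finishes* either in one of the sums over $Z$, or at a $\Delta$ whose head is already deleted. A finished term is described by a walk
$$v=w_0,w_1,\dots,w_k,z\qquad(0\le k\le k_0)$$
and an index $0\le j\le k$, which counts the uses of the first term of (3). The vertices $w_1,\dots,w_k$ are distinct and lie outside $S$. Their log-times satisfy
$$X=x_0\ge x_1\ge\dots\ge x_j,\qquad x_{j+1}\le\dots\le x_k\le x_{k+1}:=x_z .\tag{7}$$
Up to a null set of times, this forces $z\in S\cup\{w_1,\dots,w_j\}$.

Each pair (walk, $j$) occurs at most twice. Each occurrence contributes at most
$$2\int_{(7)}\Theta(x_j,x_{j+1})\,R(C')\prod_{i=1}^k\frac{dx_i}{b-1},\qquad \Theta(x,x')=\min\{2,\ 4\eta b^{h-1}e^{(x+x')/2}\}.$$
Here $C'$ is a configuration on $S\cup\{w_1,\dots,w_k\}$. We used $1-y(t)\le\theta(t,u)\le\Theta$. For matchings the second inequality follows from $t\le e^x/(b-1)$ and $1-y\le x/(b-1)$.

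**Step 2: a product bound for $R(C')$.** Let $C'$ have $k\le k_0+2$ new vertices, with log-times $x_i\le X$. Each is the tail of at most $b$ tests, and the old vertices have total mass at most $m$. Put
$$\beta=\frac b{b-1}\le\frac65,\qquad \zeta_i=e^{x_i-X},\qquad L=1+\Big\lfloor\sum_i\zeta_i^{1/10}\Big\rfloor .$$
Lower every new log-time that exceeds $\max(0,X-\frac59\log L)$ to that value. This does not decrease $P$, and it multiplies $Q$ by at most $\prod_i\max(1,L^{5/9}\zeta_i)^\beta$.

Let $m_1$ be the mass of the new vertices after the lowering. Since $\mu'\ge\mu/10$, we have $m_1\le\mu(X)L$. Since $\min(\zeta,L^{-5/9})\le L^{-1/2}\zeta^{1/10}$, we also have
$$m_1\le\mu(X)\sqrt L+2kb^{-2/5}.$$
Now $\kappa\mu(X)^2\le\kappa m\mu(X)\le\gamma$. So $2\kappa mm_1+\kappa m_1^2\le4\gamma L+1$ for $b\ge b_0(\kappa)$.

Apply the hypothesis to the lowered configuration, and use $4\gamma L\le-L+5\gamma(1+\sum_i\zeta_i^{1/10})$. Bounding the term for this $L$ by the sum over all $L$ gives
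$$R(C')\le e^{5\gamma+1}Me^{\kappa m^2}\sum_{L\ge1}e^{-L}\prod_{i=1}^k\rho_L(x_i),\tag{8}$$
where
$$\rho_L(x)=e^{5\gamma\zeta^{1/10}}\max(1,L^{5/9}\zeta)^\beta,\qquad\zeta=e^{x-X}.$$
Both $\sup_{[0,X]}\rho_L$ and $\int_0^X(\rho_L-1)\,dx$ are $O_\gamma(L^{2/3})$.

**Step 3: summation.** Suppose $1\le\rho\le a$ and $\int_0^X(\rho-1)\le a$. We sum the expansion with $R(C')$ replaced by $\prod_i\rho(x_i)$.

Put $\nu(dx)=\beta\rho(x)\,dx$, so that each new vertex has weight $\nu(dx)/b$. Since $(\beta-1)\log b\le1$, we have $\nu[x',x]\le x-x'+3a$.

For $\varphi\ge0$, let $\mathcal A\varphi(x)$ be the $\nu$-integral of $\varphi(\text{last term})$ over decreasing sequences starting at $x$, summed over all lengths. Then
$$\mathcal A\varphi(x)=\varphi(x)+\int_0^xe^{\nu[x',x]}\varphi(x')\,\nu(dx')\le\varphi(x)+2ae^{3a}\int_0^xe^{x-x'}\varphi(x')\,dx'.$$
In particular,
$$\mathcal Ae^{x/2}\le e^{O(a)}e^x,\qquad \mathcal Ae^{2x}\le e^{O(a)}e^{2x}.\tag{9}$$
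Also, for fixed $k$, the sequences made of a decreasing run followed by an increasing run have total measure, summed over $j$, at most $(2\nu[0,X])^k/k!$.

There are four kinds of terms.

*(i) A fixed $z\in S$, with $k+1\ge h$.* By (W) there are at most $\frac32b^{k+1-h}$ walks. The powers of $b$ cancel against $b^{-k}\Theta$, leaving at most $6\eta\,e^{x_j/2}e^{x_{j+1}/2}$. By (7), $x_j$ ends a decreasing sequence from $X$, and $x_{j+1}$ ends one from $x_z$. By (9), the total is at most $e^{O(a)}\eta\,e^{X+x_z}$.

*(ii) $z=w_i$ with $i\ge1$.* The cycle has length at least $g$, so (W) applies again. Given $x_i$, the computation in (i) gives $e^{O(a)}\eta\,e^{2x_i}$. Summing over $i$ and over $X\ge x_1\ge\dots\ge x_i$ gives $e^{O(a)}\eta\,e^{2X}$, by (9).

*(iii) A fixed $z\in S$, with $k+1<h$.* There is at most one walk for each $k$. For $k=0$ the coefficient is $1-y\le X/(b-1)$. The other terms total $O\big(\sum_{k\ge1}(2\nu[0,X]/b)^k/k!\big)$. Together they give at most $e^{O(a)}(1+X)/b$.

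*(iv) Unfinished terms.* Bound $|\Delta|$ by the larger of the two probabilities in its definition. Bound $H$ by the last assertion of Lemma 5; the two extra vertices cost at most $a^2$. There are at most $rb^{k_0}$ walks. So the total is at most
$$Kr^2a^2\,\frac{(2\nu[0,X])^{k_0}}{k_0!}\le Kr^2a^2e^{-k_0+2e\,\nu[0,X]}\le e^{O(a)}\delta_b .$$

Apply these bounds to each $\rho_L$ in (8). The series $\sum_Le^{-L+O_\gamma(L^{2/3})}$ converges, so
$$|R(C)-R(C^-)|\le K_\gamma Me^{\kappa m^2}\Big(\delta_b+\sum_{z\in S}\Big(\eta e^{X+x_z}+\frac{1+X}b\Big)\Big).$$
Each summand is $O(\mu(X)\mu(x_z))$. Also $\sum_z\mu(x_z)\le2m$ and $\delta_b\le1/b\le m\mu(X)$. This proves the first claim. Under the hypothesis of the second claim there are no terms of kind (iii), and that claim follows too. ∎

## 5. The maximum principle and the proof of Theorem 1

**Proposition 7.** There are absolute constants $\kappa$ and $b_0$ such that, if $b\ge b_0$ and $\eta\le1/b$, every admissible configuration satisfies
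$$R(C)\le e^{\kappa m(C)^2}.$$
If $m(C)\le1$, then also $|R(C)-1|\le Km(C)^2$.

*Proof.* Fix $\kappa=12K_{10}+1$. Let $M$ be the maximum of $Re^{-\kappa m^2}$ over admissible configurations. It is attained, at $C$ say. Indeed, there are finitely many choices of $S$ and of the tests, and $R$ and $m$ are continuous in the times and cutoffs.

Suppose that $M>1$. Then $R(C)>1$, so some active vertex has positive time. Choose $v$ and $X>0$ as in Lemma 6, and write $m=m(C)$.

Lower $x_v$ by a small amount $\delta$. Since $P$ does not decrease, $\log R$ falls by at most $r\delta/(b-1)\le2\delta$. Meanwhile $\kappa m^2$ falls by $2\kappa m\mu'(X)\delta+O(\delta^2)$. Maximality forces $\kappa m\mu'(X)\le1$, and hence
$$\alpha:=\kappa m\mu(X)\le10 .$$

So Lemma 6 applies with $\gamma=10$. Since $Me^{\kappa m^2}=R(C)$, it gives
$$R(C^-)\ge(1-K_{10}\alpha/\kappa)\,R(C).$$
On the other hand, $m(C^-)\le m-\mu(X)/2$, so maximality gives $R(C^-)\le e^{-\alpha/2}R(C)$. Therefore
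$$\alpha/12\le1-e^{-\alpha/2}\le K_{10}\alpha/\kappa,$$
contradicting the choice of $\kappa$. Hence $M\le1$.

For the second claim, remove the tests of the active vertices in decreasing order of time. At each step apply Lemma 6 with $M=1$ and $\gamma=\kappa$. A configuration without tests has $R=1$. ∎

**Proof of Theorem 1.** If $\eta=1$, then $t=0$ and there is nothing to prove. So assume $\eta\le1/b$.

First let $b$ be large and $h\le b^{1/6}$. The root configuration is admissible, with $\mu(X)\le2$ and $m\le4$. A walk that starts with one of its tests and ends in $S$ has length at least $g-1\ge h$. Apply the second form of Lemma 6 once or twice, with $M=1$ and $\gamma=8\kappa$. This gives
$$|p/q-1|\le K(\eta T^2+\delta_b),$$
and $\delta_b\le b^{-h}\le\eta$.

In the remaining cases, either $b$ is bounded or $h>b^{1/6}$. The case $g=3$ with $b$ bounded is trivial. Otherwise, Theorem 2 and $q\ge1/(4b^2)$ give
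$$|p/q-1|\le72\,b^{7-h}e^{4-g+2e\Lambda}\le Kb^{13}e^{-g}\cdot b^{-h}.$$
In both cases $b^{13}e^{-g}$ is bounded, so this is at most $K\eta$. ∎

## 6. Proof of Theorem 4

### (a) Girth six

We show that every bipartite $r$-regular graph has $\mathbb E|\mathcal I|\ge\sqrt{rn}/K$. The incidence graph of a projective plane has $n=2(b^2+b+1)$, so this and Corollary 3 give (a).

Let $V_1,V_2$ be the two sides. At each step, greedy selects a uniform remaining vertex and blocks its remaining neighbours. Let $Y$ be the number of blocked vertices in $V_2$ minus the number in $V_1$. The remaining graph has equal degree sums on its two sides, so $Y$ is a martingale. Its final value is $Y_\infty=|\mathcal I\cap V_1|-|\mathcal I\cap V_2|$.

Each step destroys at most $r^2$ edges. So before each of the first $\lceil n/(4r)\rceil$ steps, the remaining graph has average degree at least $r/2$. Hence $\mathbb EY_\infty^2\ge rn/16$.

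The squared increments always sum to at most $rn$. Burkholder's inequality therefore gives $\mathbb EY_\infty^4\le K(rn)^2$. By Hölder's inequality,
$$\mathbb E|\mathcal I|\ge\mathbb E|Y_\infty|\ge\frac{(\mathbb EY_\infty^2)^{3/2}}{(\mathbb EY_\infty^4)^{1/2}}\ge\frac{\sqrt{rn}}K .\qquad∎$$

### (b) Generalized hexagons

These graphs are bipartite, with girth 12 and diameter 6. So $h=5$ and $\eta=b^{-4}$. Fix $t\in(0,1]$ and put $X=\log T(t)$.

**The main terms.** Expand $p_v/q-1$ as in Lemma 6, but use the identities (2), (5) and (6), and stop at $k_0=\lceil\log^2b\rceil$. Every configuration that occurs has mass $o(1)$. So $R=1+o(1)$ uniformly, by Proposition 7.

By Step 3 with $\rho=1$, the unfinished terms total $O(b^8e^{-k_0})$, and the absolute values of the finished terms total $O(b^{-2})$. Up to an error $o(b^{-2})$, we may therefore ignore factors $1+o(1)$, such as $y^{O(k_0)}$ and $\beta^{k}$. We may also drop all terms with a factor $1-y=o(1)$.

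The middle term of (6) vanishes, since all cutoffs are 1 whenever (6) is used. The coefficient of $J$ in (6) becomes $-\mathbf 1\{u\le t\}$.

The remaining terms are indexed by *lollipops* $w_0,\dots,w_k,z$ with $z=w_i$, $i\ge0$. The cycle has even length $\ell=k+1-i\ge12$, so the sign is $(-1)^{k+1}=(-1)^i$. The stem has $X=x_0\ge\dots\ge x_i$. The other $\ell-1$ log-times lie in $[0,x_i]$, and first decrease and then increase. This region has volume $2^{\ell-2}x_i^{\ell-1}/(\ell-1)!$.

If the lollipop is an induced subgraph, its term is present exactly when the test $zw_k$ has been added, that is, when $w_k<w_{i+1}$. This holds for exactly one orientation of the cycle.

**Counting lollipops.** Fix $i$ and $\ell$. A lollipop is determined by its first $k-4$ steps, so there are at most $rb^{k-5}\sim b^{k-4}$ of them. We show that $(1-o(1))b^{k-4}$ are induced.

Choose the first $k-5$ steps freely. Only $O(b^4)$ vertices lie within distance 4 of $z$. So by (W) and parity, $w_{k-5}$ is at distance 6 from $z$ for all but a fraction $O(1/b)$ of the choices. Each of the $b$ next steps then extends uniquely to a geodesic to $z$. These geodesics enter $z$ through distinct neighbours, so all but at most two have $w_k\notin\{w_{i-1},w_{i+1}\}$.

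Suppose such a walk is not an induced lollipop. Then two positions $l<l'$, at distance at least 11 in the lollipop, carry equal or adjacent vertices. After reversing the cycle if necessary, both positions are at most $k-4$. Given $w_0,\dots,w_{l'-5}$, the next five steps then have $O(b)$ choices instead of $b^5$. So these walks form a fraction $O(k^2b^{-4})$ of the total.

**The sum.** We have
$$\sum_{\ell\ge12,\ \ell\text{ even}}\frac{2^{\ell-2}x^{\ell-1}}{(\ell-1)!}=\frac14e^{2x}+O(\log^9b).$$
The stems with $i\ge1$ and $x_i=x$ have total signed density
$$\sum_{i\ge1}(-1)^i\frac{(X-x)^{i-1}}{(i-1)!}=-e^{x-X}.$$
Extending these series beyond $k_0$ has a negligible effect, as in (iv). Hence, uniformly in $v$,
$$\frac{p_v(t)}{q(t)}-1=\frac{b^{-4}}8\Big(e^{2X}-\int_0^Xe^{x-X}e^{2x}\,dx\Big)+o(b^{-2})=\frac{b^{-4}T^2}{12}+o(b^{-2}).$$
Since $q\sim1/T$, we get $b^3(p_v(t)-q(t))\to t/12$. By Theorem 1, the left side is bounded uniformly in $t$ and $v$. Integrating over $t$ gives $1/24$. ∎

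### (c) Fixed degree

Theorem 2 gives the upper bound. For the lower bound, let $K_r$ denote a large constant depending only on $r$. By Erdős and Sachs [ES], there is an $r$-regular graph $G$ of girth exactly $g$ with $n\le K_r^g$.

Let $\iota(A)$ be the expected size of the greedy independent set of a graph $A$, and put
$$\psi(A)=\sum_{B\subseteq V(A)}(-1)^{|V(A)|-|B|}\,\iota(A[B]).$$
Since $\iota$ is additive over components, $\psi$ vanishes on disconnected graphs. Also $|\psi(A)|\le k2^k$ when $A$ has $k$ vertices.

The set of vertices that have arrived by time $t$ contains each vertex independently with probability $t$. So Möbius inversion gives
$$\Phi_G(t):=\frac1n\sum_v\int_0^tp_v=\frac1n\sum_{B\subseteq V(G)}\psi(G[B])\,t^{|B|}.$$
The coefficient of $t^k$ has absolute value at most $K_r^k$. When $k$ is less than the girth, it depends only on $r$ and $k$. By Theorem 2 it then equals the coefficient of $t^k$ in $\Phi(t)=\int_0^ty^r$.

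Let $\psi_j$ be the value of $\psi$ on the path with $j$ vertices, and let $\psi^\circ$ be its value on the $g$-cycle. The classical density formula for the infinite path is $\sum_j\psi_jt^j=(1-e^{-2t})/2$. So $\psi_j=(-2)^{j-1}/j!$.

We compute $\iota$ of the $g$-cycle in two ways. Möbius inversion gives $\psi^\circ+g\sum_{j<g}\psi_j$. Making the first greedy choice leaves a path on $g-3$ vertices, which gives $1+\sum_{j\le g-2}(g-2-j)\psi_j$. Using $(j+1)\psi_{j+1}=-2\psi_j$, we obtain
$$\psi^\circ-g\psi_g=1-\sum_{j\le g-2}(j+2)\psi_j-g(\psi_{g-1}+\psi_g)=\psi_{g-1}.$$
Compared with a graph of larger girth, each $g$-cycle of $G$ replaces $g$ induced paths on $g$ vertices, and the other counts per vertex are unchanged. So the coefficient of $t^g$ in $\Phi_G-\Phi$ has absolute value at least $|\psi_{g-1}|/n\ge g^{-(1+o(1))g}$.

Truncate the power series of $\Phi_G-\Phi$ at degree $N=\lceil3g\log g\rceil$. On $[0,1/(2K_r)]$ this changes it by at most $2g^{-2g}$. By the Markov brothers' inequality, the coefficient of $t^g$ in a polynomial of degree $N$ is at most
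$$(4K_r)^gN^{2g}/(g!)^2=g^{o(g)}$$
times the supremum norm of the polynomial on that interval.

Hence $|\Phi_G(t)-\Phi(t)|\ge g^{-(1+o(1))g}$ for some $t$. Choose continuous weight laws for which $\omega$ tends in $L^1$ to the indicator of $[0,t]$. This gives the same lower bound for $\mathcal E_I(r,g)$. ∎
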